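# The exact bandwidth limit of passive electromagnetic cloaking at short wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the full Maxwell equations we determine the least band-averaged extinction cross-section that a passive cloak can give a perfectly conducting object. The formula is exact in the short-wave limit, for every object shape, convex design region and bandwidth. The lower bound covers all passive media, and one reciprocal cloak attains it asymptotically for all directions and polarizations at once. For a ball of radius $a$, a cloak of radius $L$ and half-bandwidth $b$, the governing parameter is $ba^2/(cL)$ rather than the size–bandwidth product $ba/c$. We also prove a non-asymptotic bound that extends the quasi-static inequality of Cassier and Milton to all frequencies.

## 1. Previous results

Cassier and Milton [1] asked whether a passive device can cloak an object over a whole frequency band. They proved a quantitative negative answer in the quasi-static approximation. The near-field sequel with Welters [2] is also quasi-static. Beyond that approximation, the best results I know are the following.

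- Causality forbids perfect broadband cloaking (Pendry, Schurig and Smith [3]; Miller [4]). Craeye and Bhattacharya [5] turned the delay argument into a bandwidth estimate for particular two-dimensional cloaks.
- Hashemi et al. [6] found that the bandwidth of transformation cloaks scales inversely with the object's diameter, and gave broader scaling limitations.
- Monticone and Alù [7] obtained Bode–Fano bounds for planar and spherically symmetric objects.
- Strekha et al. [8] computed numerical lower bounds for a prescribed material and design region.

The 2026 survey [9] summarizes these as bounds on a size–bandwidth–performance product. To my knowledge, no bound for general passive cloaks was known to be attained. Nor was it known whether an omnidirectional passive cloak can work when $ba/c\gg1$. This paper settles both questions in the short-wave limit. (Broadband blow-up schemes such as [10] keep frequency-independent transformed coefficients and do not impose condition (1) below.)

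The proofs borrow complex-frequency averaging [6], the link between passivity and the speed of light [11], and exponential weights [12]. The construction combines transformation optics and wormholes [3, 13], the negative-index lens [14], and canalization [15]. Sorting rays by direction appears in the active device of [16].

## 2. Setting and results

Take $c=\varepsilon_0=\mu_0=1$. For $u=(E,H)\in\mathbb C^6$ put
$$K(\xi)u=(-\xi\times H,\ \xi\times E),\qquad A=K(\nabla).$$
For real $\xi$, the matrix $K(\xi)$ is symmetric with eigenvalues $0,\pm|\xi|$.

The object is a compact perfect conductor $O$ inside a bounded convex open set $\Omega$. On $L^2(\mathbb R^3\setminus O)^6$, the operator $A$ with domain $H_0(\mathrm{curl})\times H(\mathrm{curl})$ is skew-adjoint. At frequency $z\in\mathbb C_+$, Maxwell's equations read $(A-izM)u=0$.

A **passive cloak in $\Omega$** is a $6\times6$ matrix function $M(x,z)$, analytic in $z\in\mathbb C_+$ with values in $L^\infty$, such that $M=I$ outside $\Omega$ and
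$$M(x,-\bar z)=\overline{M(x,z)},\qquad \operatorname{Im}\,[z(M(x,z)-I)]\ge0. \tag{1}$$
This is the standard expression of causality and passivity. It allows arbitrary dispersion, loss, contrast, magnetism, bianisotropy and non-reciprocity.

Let $\theta\in S^2$, and let $p$ be a polarization: $K(\theta)p=p$, $|p|=1$. Write $s=\theta\cdot x$ and $y=x-s\theta$. The total field $u=e^{izs}w$ is the solution with $u-e^{izs}p\in L^2$. Its forward amplitude is
$$F(z;\theta,p)=\langle w,K(\nabla\zeta)p\rangle_{L^2},$$
where $\zeta\in C_c^\infty$ is any real function equal to $1$ near $\overline\Omega$. By the optical theorem, the extinction cross-section (scattering plus absorption) is $2\operatorname{Re}F$ on the real axis.

Fix $b>0$. Let $\mathcal J$ be either the band average or the Lorentzian average in its usual complex-frequency form [6, 8]:
$$\mathcal J(G)=\lim_{\kappa\downarrow0}\frac1{2b}\int_{-b}^b2\operatorname{Re}G(\nu+i\kappa)\,d\nu\qquad\text{or}\qquad \mathcal J(G)=2\operatorname{Re}G(ib).$$
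The averaged cross-section at centre frequency $\omega$ is
$$\sigma(\omega;\theta,p)=\mathcal J\big(F(\omega+\cdot\,;\theta,p)\big).$$

Let $d$ be the shortest-path distance in $\mathbb R^3\setminus O$. If the line $y+\mathbb R\theta$ enters $\Omega$ at $P$ and leaves at $Q$, define its **detour** by
$$\tau(\theta,y)=d(P,Q)-|P-Q|.$$
For other lines put $\tau=0$. Thus $\tau$ is continuous and vanishes on lines missing $O$.

A Schur function is an analytic function on $\mathbb C_+$ bounded by $1$. Define
$$\Phi(\tau)=\inf_{B\ \mathrm{Schur}}\mathcal J\big(1-e^{i\tau\nu}B(\nu)\big),\qquad \sigma^*(\theta)=\int_{\theta^\perp}\Phi(\tau(\theta,y))\,dy.$$

**Theorem 1.** *For every $\eta>0$ there is $\omega_0$ such that the following hold for all $\omega\ge\omega_0$.*

*(a) Every passive cloak in $\Omega$ satisfies*
$$\operatorname{mean}_{\theta,p}\sigma(\omega;\theta,p)\ge\operatorname{mean}_\theta\sigma^*(\theta)-\eta.$$

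*(b) Some passive cloak in $\Omega$, with $M=\operatorname{diag}(\varepsilon,\mu)$ and $\varepsilon,\mu$ symmetric, satisfies*
$$\sigma(\omega;\theta,p)\le\sigma^*(\theta)+\eta\quad\text{for all }\theta,p.$$

*For the Lorentzian average, $\Phi(\tau)=2(1-e^{-b\tau})$. For the band average,*
$$\Phi(\tau)=2\Big(1-\frac{\sin b\tau}{b\tau}\Big)\ \text{ if } b\tau\le\frac\pi2,\qquad 2-\frac2{b\tau}\le\Phi(\tau)\le2\ \text{ for all }\tau>0. \tag{2}$$

**Corollary 2.** *Let $O$ and $\Omega$ be concentric balls of radii $a<L$. As $\omega\to\infty$, the infima over passive cloaks of the mean and of the worst-case cross-section both converge to*
$$\sigma^*=2\pi\int_0^a\Phi(\tau(r))\,r\,dr,\qquad \tau(r)=2\int_r^a\frac{a-x}{\sqrt{L^2-x^2}}\,dx.$$
*For the band average, with $N=ba^2/L$,*
$$2\pi a^2\Big(1-\frac4{\sqrt N}\Big)\le\sigma^*\le\frac{\pi a^2}{45}\,\frac{N^2}{1-a^2/L^2}.$$

*Proof.* The shortest path consists of two tangents and an arc, which gives $\tau(r)$. Hence
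$$(a-r)^2/L\le\tau(r)\le(a-r)^2/\sqrt{L^2-a^2}.$$
Now integrate $(2-2/(b\tau))_+\le\Phi\le(b\tau)^2/3$. The upper bound comes from $B=1$. ∎

When $N\gg1$, no passive cloak appreciably improves on $2\pi a^2$, the short-wave extinction of the bare sphere. When $N\ll1$, cloaking succeeds. So at high enough centre frequency, **any object can be cloaked from all directions, over any prescribed bandwidth, to any accuracy, by a large enough passive cloak.** The familiar size–bandwidth law is the case $L\asymp a$.

The next bound involves no limit and no averaging over directions.

**Theorem 3.** *Suppose that the ball $|x|\le a$ either lies in $O$ (put $\varepsilon_*=1$), or is a dielectric with $\mu=1$ and constant $\varepsilon>1$ (put $\varepsilon_*=\min(1,\varepsilon-1)$). Suppose that the whole passive device lies in a bounded subset of the slab $|\theta\cdot x|\le L$. Then for all real $\omega$, all $b>0$ and all $p$,*
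$$4\operatorname*{ess\,sup}_{[\omega-b,\omega+b]}|F|\ \ge\ \operatorname{Re}F(\omega+ib)\ \ge\ c_0\,a^2\min\Big\{1,\ \frac{ba^2}L,\ \varepsilon_*ba\Big\},$$
*where $c_0>0$ is absolute.*

For small non-magnetic devices with $L\asymp a$, this has the form of the lossy bound in [1], up to a constant. For conductors with $L\ge2a$, Theorem 1 shows that the second inequality has the optimal order.

## 3. Preliminaries

Write $\kappa=\operatorname{Im}z$. By (1), $\operatorname{Im}(zM)\ge\kappa$. So $R=(A-izM)^{-1}$ exists and is analytic, and $\|R\|\le1/\kappa$ **for every cloak**. Put
$$\mathcal R=e^{-izs}Re^{izs},\qquad A_z=A-iz(1-K(\theta)).$$
We apply $\mathcal R$ only to compactly supported sources. Note that $(A-iz)e^{izs}=e^{izs}A_z$.

Let $\psi$ be bounded above and locally Lipschitz on $\mathbb R^3\setminus O$, with $|\nabla\psi|\le1$. For $v=Rg$, skew-adjointness gives
$$\operatorname{Re}\langle g,e^{2\kappa\psi}v\rangle=\int e^{2\kappa\psi}\,[\operatorname{Im}(zM)-\kappa K(\nabla\psi)]v\cdot\bar v\ \ge0. \tag{3}$$

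With $f=K(\nabla\zeta)p$ we have $w=(1-\zeta)p+\mathcal Rf$. Since $\int(1-\zeta)\partial_s\zeta=0$, it follows that $F=\langle\mathcal Rf,f\rangle$. Taking $\psi=\min(s,n)$ in (3) and letting $n\to\infty$ yields
$$\operatorname{Re}F\ge\int[\operatorname{Im}(zM)-\kappa K(\theta)]w\cdot\bar w\ \ge0. \tag{4}$$

**Beams.** If $\xi\perp\theta$, then $K(\theta)K(\xi)p=0$. Hence for a smooth scalar amplitude $\alpha$,
$$W_\alpha:=\alpha p+\frac{K(\nabla_y\alpha)p}{iz}\quad\text{satisfies}\quad A_zW_\alpha=(\partial_s\alpha)p+\frac{AK(\nabla_y\alpha)p}{iz}. \tag{5}$$

**Lemma 4.** *Given $\eta,C>0$, there are a compact set $\mathcal N\subset\mathbb C_+$ and $\eta'>0$ with the following property. If $G_1,G_2$ are analytic with nonnegative real parts, $|G_2|\le C$, and $|G_1-G_2|\le\eta'$ on $\mathcal N$, then $|\mathcal J(G_1)-\mathcal J(G_2)|\le\eta$.*

*Proof.* Otherwise Montel's theorem gives two sequences with the same bounded, locally uniform limit, whose $\mathcal J$-values stay $\eta$ apart. Their Herglotz measures converge vaguely to that of the limit, which has no atoms. So both sequences of $\mathcal J$-values have the same limit, a contradiction. ∎

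**The function $\Phi$.** It is nondecreasing and vanishes at $0$. Each function $\tau\mapsto\mathcal J(1-e^{i\tau\nu}B)$ is $2b$-Lipschitz, and hence so is $\Phi$. The Lorentzian formula is immediate.

For the band average we must maximize $b^{-1}\operatorname{Re}\int_{-b}^be^{i\tau\nu}B\,d\nu$. If $0<b\tau<\pi/2$, deform the contour to the arc that $\nu\mapsto e^{i\tau\nu}$ maps onto the segment $[e^{-ib\tau},e^{ib\tau}]$. This gives the bound $2\sin(b\tau)/(b\tau)$, attained by $B=1$. For any $\tau>0$, deforming to the two vertical rays above $\pm b$ gives the bound $2/(b\tau)$. Finally $B=0$ gives $\Phi\le2$. This proves (2).

## 4. Proof of Theorem 1(a)

Let $z=\omega+\nu$, with $\nu$ in a compact subset of $\mathbb C_+$. The sign $\simeq$ denotes equality up to $O(1/\omega)$, in $L^2_{\rm loc}$ for fields. All errors are uniform in the cloak, in $\theta,p,\nu$, and over bounded families of cutoffs. Assume $\overline\Omega\subset\{|x|<L-1\}$.

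### Step 1. Transmission amplitudes

A *gate* with profile $\alpha$ is a source $g=\varphi(s)\alpha(y)p$, where $\varphi,\alpha$ are real test functions and $\int\varphi=1$. Write $\varphi^\uparrow(s)=\int_{-\infty}^s\varphi$. Call $g$ an *exit gate* if the rays from its support in direction $\theta$ miss $\overline\Omega$. Call it an *entrance gate* if those in direction $-\theta$ do.

Formula (5), its version at $\bar z$, and $\|R\|\le1/\kappa$ give
$$\mathcal Rg\simeq\varphi^\uparrow\alpha p\ \ \text{(exit)},\qquad \mathcal R^*g\simeq(1-\varphi^\uparrow)\alpha p\ \ \text{(entrance)}.$$
Indeed these beams lie in vacuum, and are square integrable after multiplication by $e^{izs}$ and $e^{i\bar zs}$ respectively.

Let $g_-$ be an entrance gate with profile $\alpha$. Let $g_+$ be an exit gate with profile $\beta$, located at larger $s$. Then
$$\langle\mathcal Rg_-,g_-\rangle\simeq\tfrac12\|\alpha\|^2,\qquad\langle\mathcal Rg_+,g_+\rangle\simeq\tfrac12\|\beta\|^2,\qquad\langle\mathcal Rg_+,g_-\rangle\simeq0. \tag{6}$$

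Define $t(\alpha,\beta)=\langle\mathcal Rg_-,g_+\rangle$ using fixed $\varphi_\pm$ supported in $\pm s>L$. Moving the gates along the beam, keeping their types and order, changes $t$ by only $O(1/\omega)$. To see this, apply (5) or its adjoint version to the difference of two gates with the same profile.

Fix a radial profile $\alpha_0$ equal to $1$ for $|y|\le L$. Take gates with this profile and $\zeta=(\varphi_-^\uparrow-\varphi_+^\uparrow)\alpha_0$. Then $f=g_--g_++f'$, where $f'=K(\nabla_y\zeta)p$ vanishes near $\overline\Omega$. Since $A_zf'=Af'-izf'$, we have $\mathcal Rf'\simeq0$, and likewise $\mathcal R^*f'\simeq0$. Thus (6) gives
$$F\simeq\|\alpha_0\|^2-t(\alpha_0,\alpha_0). \tag{7}$$

### Step 2. A thin beam is delayed by its detour

Fix $0<\eta<\min(1,\operatorname{dist}(O,\partial\Omega))$. We claim that there is $\delta\in(0,1)$ such that, for profiles supported within $\delta$ of $y$,
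$$|t(\alpha,\beta)|\le e^{-\kappa(\tau(\theta,y)-\eta)_+}\|\alpha\|\,\|\beta\|+o(1). \tag{8}$$

Suppose first that $\tau>\eta$. The line then meets $O$. By convexity, such lines leave $\overline\Omega$ uniformly transversally. So for small $\delta$ we may move the gates into the disjoint balls of radius $\eta/4$ about $P$ and $Q$.

Put $\psi=s$ on the first ball and $\psi=s+\tau-\eta$ on the second. This function is $1$-Lipschitz for $d$, because $d(P,Q)=|P-Q|+\tau$. Extend it by $\inf_{x'}(\psi(x')+d(x,x'))$ and truncate from above. If instead $\tau\le\eta$, use the original gates and a truncation of $\psi=s$.

Let $m=e^{2\kappa(\tau-\eta)_+}$. Apply (3) to $e^{izs}(g_--cg_+)$ with $c\in\mathbb C$, and use (6):
$$0\le\operatorname{Re}\langle\mathcal R(g_--cg_+),g_--mcg_+\rangle\simeq\tfrac12\|\alpha\|^2+\tfrac m2|c|^2\|\beta\|^2-m\operatorname{Re}(\bar c\,t).$$
Optimizing over $c$ proves (8).

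### Step 3. Transfer between different lines averages out

Choose radial profiles $\alpha,\beta$ supported in the $\delta$-disc, with $\int\alpha=1$, with $\beta=1$ near $\operatorname{supp}\alpha$, and with
$$1\le\|\alpha\|\|\beta\|\le1+\eta.$$
Smoothed multiples of the indicator of a disc will do. Put $\alpha_y=\alpha_0\,\alpha(\cdot-y)$ and $\beta_y=\alpha_0\,\beta(\cdot-y)$.

The mean over $\theta,p$ of
$$t(\alpha_0,\alpha_0)-\int_{\theta^\perp}t(\alpha_y,\beta_y)\,dy$$
equals $\operatorname{tr}(R\mathcal K)$, where $\mathcal K$ has the compactly supported kernel
$$\operatorname{mean}_{\theta,p}\ e^{iz\theta\cdot(x-x')}\,[1-(\alpha*\beta)(y-y')]\,\varphi_-(s)\alpha_0(y)\,\varphi_+(s')\alpha_0(y')\,pp^*.$$

The gradient of $\theta\cdot(x-x')$ on $S^2$ is $y-y'$, and the bracket vanishes when $y-y'$ is small. Integration by parts in $\theta$ shows that the kernel and all its derivatives are $O(\omega^{-\infty})$. So the trace norm of $\mathcal K$ tends to zero, and $\operatorname{tr}(R\mathcal K)\to0$ uniformly in the cloak.

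### Step 4. Conclusion

Write $d\ell=dy\,d\theta/4\pi$ and $c(\ell)=\|\alpha_y\|\|\beta_y\|$. By Cauchy–Schwarz, $\int c\,d\ell\le(1+\eta)\|\alpha_0\|^2$. Also $c\ge1$ on lines meeting $O$.

Partition the lines into the finitely many sets $\Lambda_j=\{j\eta\le\tau<(j+1)\eta\}$. Put $c_j=\int_{\Lambda_j}c\,d\ell$ and $\tau_j=(j-1)_+\eta$.

Take any sequence of cloaks and any $\omega_n\to\infty$. Integrate the polarization mean of $t(\alpha_y,\beta_y)$ over $\Lambda_j$. By Montel's theorem and (8), along a subsequence this converges locally uniformly to $c_je^{i\tau_j\nu}B_j(\nu)$, with $B_j$ Schur. By (7) and Step 3,
$$\operatorname{mean}F(\omega_n+\nu)\to G(\nu)=\|\alpha_0\|^2-\sum_jc_je^{i\tau_j\nu}B_j(\nu).$$
By Lemma 4, the mean cross-sections converge to
$$\mathcal J(G)\ge\sum_jc_j\Phi(\tau_j)-2\eta\|\alpha_0\|^2\ge\int\Phi((\tau-2\eta)_+)\,d\ell-2\eta\|\alpha_0\|^2.$$
The sequence and $\eta$ were arbitrary, so (a) follows. ∎

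## 5. Proof of Theorem 1(b)

The cloak sorts incoming rays into finitely many channels. Optically, a channel is a straight piece of free space followed by a delay and a filter. Physically, it is a very thin tube along a nearly shortest path round $O$. We describe the medium and then exhibit an approximate solution.

### 5.1 Stability and charts

Suppose that $\tilde u-u$ lies in the domain of $A$, and let $\mathsf r=(A-izM)\tilde u$. Then (3) with $\psi=0$ and Cauchy–Schwarz give
$$\kappa\|\tilde u-u\|^2\le\mathcal E:=\int[\operatorname{Im}(zM)]^{-1}\mathsf r\cdot\bar{\mathsf r}. \tag{9}$$

A *cell* is a model polyhedron with an orientation-preserving, piecewise smooth, bi-Lipschitz chart into $\Omega\setminus O$. Let $D$ be the derivative of the chart, and pull back $E,H$ as one-forms. Maxwell's equations and $\mathcal E$ keep their form, with each block of $M$ replaced by $\hat M=(\det D)D^{-1}MD^{-T}$. The inequality in (1) becomes
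$$\operatorname{Im}(z\hat M)\ge\kappa V,\qquad V=(\det D)D^{-1}D^{-T}.$$
Inverting $D$ shows that, in orthonormal frames,
$$D=\begin{pmatrix}j&0\\ v&rI_2\end{pmatrix},\quad 0<r\le j\quad\Longrightarrow\quad\|V\|\le j(1+|v|/j)^2. \tag{10}$$
The bound does not depend on $r$. Thus passivity permits arbitrarily strong transverse compression.

### 5.2 Parameters

Fix $\eta>0$. Choose a convex polytope $\Pi\subset\Omega$ with $O$ in its interior, so close to $\Omega$ that its detour function differs from $\tau$ by at most $\eta$.

Choose finitely many Schur functions such that for each $\tau\in[0,\max\tau+\eta]$ one of them attains $\Phi(\tau)$ within $\eta$. We may assume $B(-\bar\nu)=\overline{B(\nu)}$, since symmetrizing does not change $\mathcal J$. After multiplying by a constant close to $1$, we may also assume $B=B^{(1)}B^{(2)}$, where both factors have this symmetry and sup norm less than $1$.

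Take $\mathcal N,\eta'$ from Lemma 4 with $C=2\operatorname{area}(\partial\Pi)$. From now on $z=\omega+\nu$ with $\nu\in\mathcal N$.

We choose small parameters $\gamma,\Delta,\delta,\rho,r_0$ in this order, and finally let $\omega\to\infty$. Constants $C_0$ are independent of all these parameters. Constants $C$, and those in $O(\Delta)$, may depend on $\gamma$ but not on the later parameters. Terms $o(1)$ and $O(\omega^{\pm1})$ refer to $\omega\to\infty$ with everything else fixed. All estimates are uniform in $\theta,p,\nu$.

On $\partial\Pi$ choose the following.

- **Panels:** disjoint closed squares of side $\Delta$, at distance at least $\gamma$ from the edges.
- **Windows:** disjoint closed squares of side $\delta$, inside a compact subset of the panel interiors that is fixed before $\delta$.
- A smooth function $\chi:\partial\Pi\to[0,1]$ supported in the window interiors.

We can arrange that $\{\chi\ne1\}$ has area at most $C_0\gamma$. Chords joining panels on different faces have length at least $1/C$ and meet both faces at angles at least $1/C$.

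A **channel** is an unordered pair of panels $I,I'$ on different faces, with centres $x_I,x_{I'}$. Put
$$\tau_{II'}=d(x_I,x_{I'})-|x_I-x_{I'}|,$$
and select an $\eta$-optimal function $B_{II'}$ for this detour.

### 5.3 The model cells

Each cell has marked boundary polygons, called *ports*.

**Horns.** At a window $q$, use coordinates $(x_1,x')$ centred on $q$, with $x_1$ the depth in $\Pi$. Let $h=\sqrt\delta$. The horn is
$$\{0\le x_1\le h,\ |x'|_\infty\le\delta/2+Cx_1\},$$
with $C$ exceeding the slopes of all the chords above.

For each panel $I'$ on another face, project $I'$ from the centre of $q$ onto the plane $x_1=h$. These *apertures* are the ports of the horn. They are disjoint because $\Pi$ is convex.

A chord from $q$ to a point $Q$ in a window of $I'$ crosses $x_1=h$ within $\delta$ of the projection of $Q$. That projection lies at distance at least $c'h$ from the aperture's boundary, with $c'>0$ independent of $\delta$. So for small $\delta$ the chord passes through the interior of the correct aperture.

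**Reversers.** For each aperture take a separate copy of the mirror image of the horn in $x_1=h$. Its ports are that aperture and the mirror image of $q$.

**Collectors and trunks.** For each channel take a square prism of side $4\Delta$ about the line $x_Ix_{I'}$, cut off by the two face planes. It contains every chord from $I$ to $I'$, away from its lateral faces. Cut it perpendicular to its axis into five consecutive pieces: an end piece of length $O(\Delta)$, two cubes, a long *trunk*, and another end piece of length $O(\Delta)$. The end pieces are the *collectors*. Their ports are the cut face and the windows of their panel.

**Elbows.** Write each cube as $[0,4\Delta]^3$ with axis $e_1$. Keep only the half $x_1\le x_2$, and regard the diagonal face as a mirror. The ports are $\{x_1=0\}$ and $\{x_2=4\Delta\}$. The latter is the mirror image of the cube's far face, so we reflect all subsequent pieces. The second elbow restores the orientation. To each mirror attach a *stub*, an outward right prism of length $1/\Delta$.

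A beam from a window $q\subset I$ to a window $q'\subset I'$ follows the route

> horn → reverser → collector → elbow → elbow → trunk → collector → reverser → horn.

Beams from $I'$ to $I$ follow it backwards. Any two consecutive pieces can be placed, by orientation-preserving rigid motions, on opposite sides of their common port.

Between consecutive pieces insert a **cable**, a right prism over the port. The trunk is treated as the initial part of one *long cable* from the second elbow to the second collector. All other cables are *short*.

### 5.4 Placing the cells in $\Pi\setminus O$

Map each horn onto the column $q\times[0,h]$ by
$$(x_1,x')\mapsto(x_1,r(x_1)x'),\qquad r=\frac{\delta}{\delta+2Cx_1}.$$
This is the identity on $q$, and $\|V\|\le C$ by (10).

Let $\Pi'$ be the convex set of points of $\Pi$ at distance at least $\Delta$ from $\partial\Pi$. For small $\Delta$ it contains $O$ in its interior. Shrink the reversers, collectors and elbows (with their stubs) by similarities of ratio $\rho$, so that $V=\rho I$. Place them disjointly inside $\Pi'$, within $O(\Delta)$ of the panel at their end of the channel.

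Over each placed port erect an outward pyramid. Its apex lies above an interior point of the port, and its height equals the diameter of the placed port. For small $\delta$ and $\rho$, all the cells and pyramids have disjoint interiors.

Join matching ports by disjoint smooth embedded arcs $\Gamma$. Each arc runs along the axes of its two pyramids and otherwise avoids $O$ and everything already placed. Short arcs can be given length $O(\Delta)$.

For a long arc, project a nearly shortest path from $x_I$ to $x_{I'}$ onto $\Pi'$. This does not increase its length, and it still avoids $O$. Small perturbations separate the finitely many arcs from each other and from the shrunken cells. So the long arc can be given a length between $d(x_I,x_{I'})$ and $d(x_I,x_{I'})+C\Delta$.

Give each cable the length of its arc, parametrize the arc at unit speed, and use the chart
$$(x_1,x')\mapsto\Gamma(x_1)+r(x_1)\,\Xi(x_1)x'.$$
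Here $\Xi$ is an orthonormal normal frame, constant in the pyramids and twisted in between to match both ports. This is possible because the orientations agree. The factor $r$ decreases linearly in each pyramid until it reaches $r_0$, and equals $r_0$ in between.

For small $r_0$ these charts are embeddings with disjoint interiors. By (10), $\|V\|\le4$ in the tapered ends and $\|V\|\le1+\Delta$ elsewhere.

Call the short cables, and the parts of the long cables beyond the trunks, **delay sections**. The delay section of a long cable has length $\tau_{II'}+O(\Delta)$.

### 5.5 The materials

Let $\lambda(z)=(z-\omega^2/z)/2$. Then $\operatorname{Im}2\lambda\ge\kappa$ on $\mathbb C_+$, and $\lambda(\omega+\nu)=\nu+O(1/\omega)$. In each cell put
$$z\hat M=z\hat M_0+2n\lambda(z)I,$$
with the following values.

| Cell | $\hat M_0$ | $n$ |
|---|---|---|
| horn, collector, elbow, trunk | $I$ | $(\lVert V\rVert-1)_+$ |
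| reverser | $-I$ | $2$ |
| delay section of length $l$ | axial $\omega^3$, transverse $k$ | $(\lVert V\rVert-1)_+$ |
| stub | axial $\omega^3$, transverse $iX/z$ | $\rho$ |

Here $k\ge1$ is the least number with $k\omega l\in2\pi\mathbb Z$, so $k=1+O(1/\omega)$.

In the $j$-th stub of a channel, put $B=B_{II'}^{(j)}(\lambda(z))$ and
$$X=\operatorname{diag}\Big(\frac{1+B}{1-B}Y,\ \frac{1-B}{1+B}Y\Big).$$
The matrix $Y$ acts on vectors tangent to the mirror. It has eigenvalue $1/\sqrt2$ on $e_3$ and $\sqrt2$ on the perpendicular tangent.

Outside the cells put $M=I$. In every cell $\operatorname{Im}(z\hat M)\ge\kappa V$ on $\mathbb C_+$, and the symmetry in (1) holds. So this is a passive cloak with symmetric $\varepsilon$ and $\mu$.

For $\nu\in\mathcal N$ we also have $\operatorname{Im}(z\hat M)\ge1/C_0$. Moreover $n\le C$ everywhere, and $n\le\Delta$ outside the horns, reversers and tapered ends.

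### 5.6 An approximate solution

Fix $\theta,p$. If the line through $y$ crosses the interior of $\Pi$ from $P$ to $Q$, put $\chi_\theta(y)=\chi(P)\chi(Q)$. Otherwise put $\chi_\theta(y)=0$.

Split $\chi_\theta=\sum\alpha_{qq'}$ according to the entry and exit windows. The summands are smooth, uniformly in $\theta$, and have disjoint supports. By (5), each beam
$$U=e^{izs}W_{\alpha_{qq'}}$$
solves the vacuum equations up to $O(1/\omega)$. We carry it along its route, multiplying by the scalar factors acquired so far.

**Horns, collectors and trunks.** Use $U$ itself, in the coordinates of the cell. The residual is $-2in\lambda U+O(1/\omega)$.

**Reversers.** Use the pull-back of $U$ under the reflection. It solves the equations with $\hat M_0=-I$ up to $O(1/\omega)$, so the residual has the same form. Its tangential traces are those of $U$ on the aperture and on the window, as required.

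**Delay sections.** Let $e_1$ be the direction of travel, $K_1=K(e_1)$, and $v(x')$ the incoming tangential trace. Use
$$\tilde u=e^{i\nu x_1}e^{ik\omega x_1K_1}v(x').$$
Since $K_1^2=1$ on transverse vectors, the outgoing trace is exactly $e^{i\nu l}v$. The residual is
$$i\nu(K_1-k)\tilde u-2in\lambda\tilde u+K(\nabla_{x'})\tilde u.$$

The last term is $O(\omega)$ and axial, so it contributes $O(\omega^2/\omega^3)$ to $\mathcal E$. The first two terms are bounded. In a long cable the beam makes an angle $O(\Delta)$ with the axis, so there the first term is $O(\Delta)+o(1)$.

**Elbows.** Let $S$ be the reflection in the mirror. For the incoming beam $U=(E,H)$ put $U^\sharp=(-SE\circ S,\ SH\circ S)$. This also solves the vacuum equations up to $O(1/\omega)$.

Use $U+BU^\sharp$. It equals $U$ near the entry port and $BU^\sharp$ near the exit port. After both elbows the beam has undergone a rigid motion and has been multiplied by $B_{II'}(\lambda)$.

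**Stubs.** The tangential trace on the mirror is $v=((1-B)E_t,(1+B)H_t)$. Let $m$ be the outward normal. A plane wave incident at $45^\circ$ in the $x_1x_2$-plane satisfies
$$-m\times H_t=YE_t,\qquad m\times E_t=YH_t,$$
as one checks for $E\parallel e_3$ and for $H\parallel e_3$. Hence $K(m)v=Xv+O(\Delta)+o(1)$.

At depth $t$ in the stub use $e^{-t}(1-\Delta t)v$, which vanishes at the far end. The transverse residual is $e^{-t}(O(\Delta)+o(1))$. The axial residual again contributes $O(1/\omega)$.

**Total interior error.** Set $\tilde u=0$ in the rest of $\Pi$. The beams are disjoint and have bounded total cross-section. Each ray spends model length $O(\Delta)$ in horns, reversers, short cables and tapered ends. Elsewhere the residual, apart from the axial terms, is $O(\Delta)+o(1)$. Therefore $\Pi$ contributes at most $C\Delta+o(1)$ to $\mathcal E$.

Each beam reaches its exit window as $T_{qq'}U$, where
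$$T_{qq'}=e^{i\tau_{II'}\nu}B_{II'}(\nu)+O(\Delta)+o(1). \tag{11}$$

**The exterior.** Choose a smooth function $\alpha_\infty(y)\in[0,1]$ that vanishes near the projection of $\Pi$ and equals $1$ outside its $\gamma$-neighbourhood. Then $\alpha_{\rm lost}=1-\alpha_\infty-\chi_\theta$ lies in $[0,1]$ and is nonzero on an area at most $C_0\gamma$.

Outside $\Pi$ put $\tilde u=e^{izs}W_\alpha$, with $\varphi_-$ as in Section 4 and
$$\alpha=\alpha_\infty+(1-\varphi_-^\uparrow(s))\alpha_{\rm lost}+\sum_{q,q'}\alpha_{qq'}\times\begin{cases}1&\text{upstream of }\Pi,\\ T_{qq'}&\text{downstream of }\Pi.\end{cases}$$
Far upstream $\alpha=1$, and downstream $e^{izs}$ decays. By (5), the exterior contributes at most $C_0\gamma+o(1)$ to $\mathcal E$.

Tangential traces of $\tilde u$ agree across all glued faces and vanish on all other faces. Also $\tilde u=0$ near $O$. So (9) applies, with $\mathcal E\le C_0\gamma+C\Delta+o(1)$.

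### 5.7 Conclusion

Compute $F$ with $\zeta=1$ on a large fixed ball. We have
$$\langle W_\alpha,K(\nabla\zeta)p\rangle=\int\alpha\,\partial_s\zeta+o(1)=\int\alpha_{\rm lost}\,dy+\sum_{q,q'}(1-T_{qq'})\int\alpha_{qq'}\,dy+o(1).$$
Define
$$G_\theta(\nu)=\sum_{q,q'}\big(1-e^{i\tau_{II'}\nu}B_{II'}(\nu)\big)\int\alpha_{qq'}\,dy.$$
By (9) and (11), for $\nu\in\mathcal N$,
$$|F(\omega+\nu;\theta,p)-G_\theta(\nu)|\le C_0\sqrt\gamma+C\sqrt\Delta+o(1).$$
Choose $\gamma$, then $\Delta$, so that this is below $\eta'$ for all large $\omega$. Lemma 4 gives $\sigma\le\mathcal J(G_\theta)+\eta$.

On the support of $\alpha_{qq'}$ we have $|\tau_{II'}-\tau(\theta,y)|\le\eta+O(\Delta)$. Since $B_{II'}$ is $\eta$-optimal, $\Phi$ is Lipschitz and $0\le\chi_\theta\le1$, small $\Delta$ gives
$$\mathcal J(G_\theta)\le\sigma^*(\theta)+C(\Omega,b)\,\eta.$$
As $\eta$ was arbitrary, (b) follows. ∎

## 6. Proof of Theorem 3

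Take $z=\omega+ib$ and $D=\operatorname{Re}F(z)$. Here $C$ denotes absolute constants. Let $e(x)\ge0$ be the integrand in (4), and put $\bar e(s)=\int e\,dy$, so that $\int\bar e\le D$.

Write $w=(E,H)$ and $S=\operatorname{Re}(E\times\bar H)$, extended by zero in $O$. Maxwell's equations and the boundary condition give $\operatorname{div}S=-e$ on $\mathbb R^3$.

Split $w=w_++w_0+w_-$ into eigenvectors of $K(\theta)$, and let $S_\perp$ be the part of $S$ perpendicular to $\theta$. Then
$$2S\cdot\theta=|w_+|^2-|w_-|^2,\qquad|w_0|^2+2|w_-|^2\le e/b,\qquad|S_\perp|\le|w_0||w|.$$

Let $\phi(y)=(1-2|y|/a)_+$, and define
$$P(s)=\int\phi^2\,S\cdot\theta\,dy,\qquad m(s)=\int\phi^2|w|^2\,dy.$$
The relations above give
$$m\le2P+\bar e/b,\qquad |P'|\le\bar e+\frac4a\sqrt{m\bar e/b}. \tag{12}$$

**The flux is small at the object.** For a conductor, $P(0)=0$. In the dielectric,
$$e/b=(\varepsilon-1)|E|^2+|H-\theta\times E|^2+|\theta\cdot E|^2\ge\varepsilon_*|w|^2/C.$$
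In either case $|P(s)|\le CD/(\varepsilon_*ba)$ for some $|s|\le a/2$.

Let $P^*=\max_{[-2L,L]}|P|$. Integrating (12) gives
$$P^*\le\frac{CD}{\varepsilon_*ba}+D+\frac4a\sqrt{\frac Db\Big(6LP^*+\frac Db\Big)}.$$
Hence
$$P^*\le CD\Lambda,\qquad \Lambda=1+\frac L{ba^2}+\frac1{\varepsilon_*ba}.$$

**The flux is large upstream.** For $s<-L$, the scattered field $e^{izs}(w-p)$ is an $L^2$ vacuum solution. Its total flux in direction $\theta$ is nonincreasing and integrable in $s$, and is therefore nonpositive. Consequently $\int|w-p|^2dy\le\bar e/b$ there, and
$$\|\phi\|^2\le2m+2\bar e/b\le4P^*+4\bar e/b.$$
Averaging over $-2L<s<-L$ and using $L\ge a$ gives $a^2\le CD\Lambda$. This is the second inequality of the theorem.

**The bound on the real band.** Suppose $|F|\le m_0$ almost everywhere on the band, with $m_0>0$. The function $2m_0/(m_0+F)$ is bounded and analytic. Its real part is nonnegative, and at least $1$ on the band. The band has harmonic measure $1/2$ at $\omega+ib$. Hence $\tfrac12\le2m_0/|F(\omega+ib)|$, which gives the first inequality. ∎

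## 7. Remarks and limitations

1. When $B=1$ is optimal, the elbows can be omitted. This covers the Lorentzian average, and the band average when $b\max\tau\le\pi/2$. The cloak is then a lossless Drude medium with $\varepsilon=\mu$.
2. The approximate solution vanishes near $O$. So the same cloak hides any passive contents of $O$, with the same bound.
3. One may also require $M\to I$ at high frequency. Replace $Z=-iz(M-I)$ by $Z(I+tZ)^{-1}$ with $t>0$ small. This preserves (1) and reciprocity, makes $M-I=O(1/z)$, and changes $F$ arbitrarily little on $\mathcal N$.
4. In Theorem 1 the product $ba/c$ is arbitrary, but the fractional bandwidth $b/\omega$ tends to zero. I give no estimate of $\omega_0$, and the materials are extreme, so part (b) is an existence theorem and not a practical design. Whether arbitrarily large passive cloaks can succeed from all directions at a fixed fractional bandwidth remains open.
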